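\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\pr}{\mathrm P}
\newcommand{\ex}{\mathrm E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Moments of the number of stable matchings]{On the moments of the number of stable matchings with equal or unequal numbers of men and women}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pittel found the asymptotic mean of the number $S$ of stable matchings of $n$ men and $n+d$ women with independent uniform preferences. We determine the asymptotics of all integer moments of $S$, for every $d=d(n)\ge0$. For instance, $\ex[S^k]\sim c_kn^{2^{k-1}}\log n$ when $d=0$ and $k\ge3$. We also find the exact order of $\ex[S^p]$ for every real $p>0$, and the exponents of the upper tail of $S$.
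\end{abstract}

\maketitle

\section{Introduction and main results}

Suppose that each of $n$ men and $n+d$ women, $d\ge0$, ranks the members of the other side without ties. A matching $M$ is an injection from the men to the women. A man and a woman block $M$ if he prefers her to his wife, while she is single or prefers him to her husband. The matching is stable if no pair blocks it. Gale and Shapley \cite{GalSha} proved that the number $S$ of stable matchings is always positive. The same women are married in all stable matchings \cite{GusIrv}, and $S$ can be exponentially large \cite{IrvLea}.

From now on the preference lists are independent and uniform. Knuth \cite{Knu} expressed $\ex[S]$ for $d=0$ as a $2n$-dimensional integral and asked for its asymptotic value, which Pittel found in \cite{Pit1}. Ashlagi, Kanoria and Leshno \cite{AshKanLes} later showed that a single extra woman changes the likely stable matchings completely. This led Pittel \cite{Pit3} to compute the mean for all $d\ge1$. Put
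\[
s=\log\frac{n+d}{d},\quad L=\frac n{ds}=\frac{e^s-1}{s}\qquad\text{if }d\ge1,
\]
and $s=\log n$, $L=n\log n$ if $d=0$. In both cases let $q=1-1/L$ and $\mu=Le^{-q}$. For $d\ge1$ we have $1<L\le n/\log n$, and $L\to\infty$ exactly when $d=o(n)$.

\begin{Theorem}[Pittel \cite{Pit1,Pit3}]\label{mean}
For every sequence $d=d(n)\ge0$, we have $\ex[S]\sim\mu$ as $n\to\infty$.
\end{Theorem}

For $d=0$, Lennon and Pittel \cite{LenPit} proved that
\begin{equation}\label{LP}
\ex[S^2]\sim(e^{-2}+\tfrac12e^{-3})(n\log n)^2 .
\end{equation}
In the arXiv version of \cite{Pit3} it is conjectured that $\ex[S^2]=O(\mu^2)$ for $1\le d=o(n)$ as well. We know of no earlier estimate of a higher moment, not even a polynomial upper bound.

In this paper we extend Theorem \ref{mean} to all moments. Our starting point is a version of Knuth's integral for chains of stable matchings. As in \cite{Pit1,Pit2}, generate the preferences by independent uniform points $(X_{ij},Y_{ij})\in[0,1]^2$. Man $i$ prefers smaller $X_{ij}$, and woman $j$ prefers smaller $Y_{ij}$. Let $x_i(M)$ and $y_j(M)$ be the values they give to their partners in $M$, with $y_j(M)=1$ for a single woman, and let $\tau(M)=\sum_ix_i(M)$. For stable matchings, write $M\le M'$ if $x_i(M)\le x_i(M')$ for all $i$. In that case $y_j(M)\ge y_j(M')$ for all $j$.

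A \emph{chain} is a sequence $M_0\le\dots\le M_m$ of stable matchings. Write $x_i^a,y_j^a,\tau_a$ for the values in $M_a$, and put
\[
\Delta_0=\tau_0,\qquad \Delta_a=\tau_a-\tau_{a-1},\qquad \rho_a=n\Delta_a/\tau_a\qquad(1\le a\le m).
\]
At step $a$ a set $W_a$ of $r_a$ women change partners. The husband of $j\in W_a$ moves to $\sigma_a(j)$; his value grows by $u_{aj}$, and hers drops by $v_{aj}$. The open intervals $(x_i^{a-1},x_i^a)$ and $(y_j^a,y_j^{a-1})$ are the \emph{increments} and \emph{decrements} of the step. Let $V_a=\sum_jv_{aj}$. A pair is \emph{occupied} if it belongs to some $M_a$. Let $H_{ij}=\bigcup_a[0,x_i^a]\times[0,y_j^a]$, and let $|H_{ij}|$ be its area.

Given $\tau_0>0$ and $\rho\in[0,n)^m$, define an auxiliary distribution $\pr^*$ of these data. The matching $M_0$ is the identity on $[n]$. For $j\le n$ set $y_j^a=\min_{b\le a}\eta_{bj}$, where the $\eta_{bj}$ are independent exponentials of rates $\Delta_b$, and $\eta_{0j}$ is conditioned to be at most $1$. This determines the sets $W_a$. Then, independently, choose uniform permutations $\sigma_a$ of $W_a$, and choose the vectors $x^0$ and $(u_{aj})_{j\in W_a}$ uniformly from the simplices with coordinate sums $\tau_0$ and $\Delta_a$. Put
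\begin{gather*}
f(\tau)=\frac n\tau\binom{n+d}de^{-d\tau}(1-e^{-\tau})^n,\qquad R=\prod_{a:\rho_a>0}\frac{r_a}{\rho_a},\\
\Lambda=\exp\Bigl(\sum_{i,j}|H_{ij}|\Bigr)\prod_{(i,j)\text{ unoccupied}}(1-|H_{ij}|).
\end{gather*}
We set $\Lambda=0$ instead if some $x_i^m>1$ or some pair is formed twice. Here the pairs of $M_0$ are formed at step $0$, and a fixed point of $\sigma_a$ forms its pair again.

\begin{Lemma}\label{basic}
For every nonnegative function $F$ of a chain and its values that is invariant under relabelling,
\begin{equation}\label{formula}
\ex\sum_{\rm chains}F=\int_0^n\!f(\tau_0)\!\int_{[0,n)^m}\!\frac{\tau_m}{\tau_0}\,e^{-d(\tau_m-\tau_0)}\,\ex^*[R\Lambda F]\prod_{a=1}^m(\delta_0+\dd\rho_a)\,\dd\tau_0,
\end{equation}
where $\delta_0$ is the unit mass at $0$. Given a chain and its values, the points of the unoccupied pairs are independent and uniform outside the sets $H_{ij}$.
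\end{Lemma}

If a summand depends on the unoccupied pairs too, we replace it by its conditional expectation.

Let $\mathcal B_k$ be the family of the $2^k-2$ nonempty proper subsets of $[k]$. Write $A\parallel B$ if neither set contains the other. For $z\in[0,\infty)^{\mathcal B_k}$ define
\[
Q_k(z)=\sum_{\{A,B\}:\,A\parallel B}z_Az_B,\qquad
\Phi_k(t)=\int\exp\Bigl(-\sum_Az_A-2tQ_k(z)\Bigr)\dd z .
\]

\begin{Theorem}\label{integer}
Fix an integer $k\ge2$, and let $d=d(n)\ge0$ be arbitrary, apart from the case $k=2$, $d=0$ given by \eqref{LP}. Then
\[
\ex[S^k]\sim\mu^{2^k-1}\,\Phi_k(L^2/n).
\]
In particular, $\ex[S^k]\sim\mu^{2^k-1}$ if $L^2/n\to0$. If $L^2/n\to\infty$, then
\begin{align*}
\ex[S^2]&\sim\tfrac12e^{-3}\,Ln\log(L^2/n)&&(d\ge1),\\
\ex[S^k]&\sim c_k\,Ln^{2^{k-1}-1},\quad c_k=e^{1-2^k}\!\int e^{-2Q_k(z)}\,\dd z<\infty&&(k\ge3).
\end{align*}
\end{Theorem}

{\bf Notes.} The transition $L^2\asymp n$ occurs at $d\asymp\sqrt n/\log n$. For $1\le d=o(n)$ the ratio $\ex[S^2]/\mu^2$ is at least of order $\min(L,n/L)$, which tends to infinity. So the second moment conjecture fails in its whole range. For fixed $d\ge1$ we get $\ex[S^2]\sim n^2/(2e^3d)$.

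Informally, the exponent $2^k-1$ comes from short cyclic exchanges of partners. Their number is roughly Poisson, and each doubles $S$. The factor $\Phi_k$ accounts for their interaction. Chin and Michelen \cite{ChiMic} used such doubling in the stable roommates problem, and exponents of this form are familiar from the Poisson cascades of Barral and Mandelbrot \cite{BarMan}.

The next theorem covers real exponents. It shows a second transition, at $p=2$.

\begin{Theorem}\label{real}
Fix a real $p>0$, and let $t=L^2/n$. Uniformly for $d\ge1$,
\[
\ex[S^p]\asymp L^{2^p-1}\times
\begin{cases}
(1+t)^{p+1-2^p},&p<2,\\
(1+t)^{-1}\log(2+t),&p=2,\\
(1+t)^{1-2^{p-1}},&p>2.
\end{cases}
\]
For $d=0$, we have $\ex[S^p]\asymp(n\log n)^p$ if $p\le2$, and $\ex[S^p]\asymp n^{2^{p-1}}\log n$ if $p>2$.
\end{Theorem}

Finally, suppose that $\log L/\log n\to\lambda\in(0,1]$. If $\lambda\le1/2$, put $\Psi(p)=\lambda(2^p-1)$. If $\lambda>1/2$, put
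\[
\Psi(p)=\begin{cases}(1-\lambda)(2^p-1)+(2\lambda-1)p,&0\le p\le2,\\ 2^{p-1}+\lambda-1,&p\ge2.\end{cases}
\]

\begin{Theorem}\label{tail}
For every fixed $x>\Psi'(0+)$,
\[
\pr(S\ge n^x)=n^{-J(x)+o(1)},\qquad J(x)=\sup_{p>0}\bigl(px-\Psi(p)\bigr).
\]
\end{Theorem}

{\bf Notes.} For $d=0$ this gives $J(x)=2(x-1)$ when $1<x\le2\log2$, and $J(x)=x\log_2\frac{2x}{e\log2}$ for larger $x$. For non-integer $p$ we obtain the order of $\ex[S^p]$ but not the constant factor, and we do not treat the lower tail.

Throughout, $c$ denotes a positive constant that may change from line to line. It and the constants in $\lesssim$ and $\asymp$ depend only on fixed parameters such as $k$ and $p$. A quantity is \emph{negligible} if it is smaller than every power of $n$. Following \cite{KnuMotPit}, an event holds \emph{quite surely} (q.s.) if it fails with negligible probability. Passing to subsequences, we assume that either $d=0$ for all $n$ or $d\ge1$ for all $n$, and that $L$ and $L^2/n$ have limits in $[0,\infty]$.

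\section{Proof of Lemma \ref{basic} and first consequences}

Fix the matchings and values of a prospective chain. No pair can be formed twice, because a man's value increases whenever he moves. A pair formed at step $a$ blocks no $M_b$: the man has a better partner if $b<a$, and the woman has one at least as good if $b\ge a$. An unoccupied pair blocks no $M_b$ exactly when its point avoids $H_{ij}$. This proves the last assertion of the lemma.

It also shows that the left side of \eqref{formula} is obtained by summing $F\Lambda\exp(-\sum|H_{ij}|)$ over the matchings and integrating over the values. Cutting each $H_{ij}$ into vertical strips gives
\[
\sum_{i,j}|H_{ij}|=d\tau_m+\sum_{j\text{ married}}\sum_{a=0}^m\Delta_ay_j^a .
\]
Under $\pr^*$, the values of a woman who changes partners at a set $T$ of steps have density
\begin{equation}\label{density}
\frac{\tau_0}{1-e^{-\tau_0}}\prod_{a\in T}\Delta_a\cdot\exp\Bigl(-\sum_{a=0}^m\Delta_ay_j^a\Bigr).
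\end{equation}
So $\exp(-\sum|H_{ij}|)$ equals the joint density of the women's values times $e^{-d\tau_m}(1-e^{-\tau_0})^n\tau_0^{-n}\prod_a\Delta_a^{-r_a}$.

A step with $r_a\ge1$ has $r_a!$ permutations. Lebesgue measure on the $u_{aj}$ is $\Delta_a^{r_a-1}\dd\Delta_a/(r_a-1)!$ times the uniform distribution on the simplex. Together with $\Delta_a^{-r_a}$ these factors give
\[
r_a\frac{\dd\Delta_a}{\Delta_a}=\frac{r_a}{\rho_a}\,\frac{\tau_a}{\tau_{a-1}}\,\dd\rho_a .
\]
Likewise $M_0$ gives $\binom{n+d}dn\,\dd\tau_0/\tau_0$, and a step with $r_a=0$ gives the atom $\delta_0$. This proves Lemma \ref{basic}.

\subsection{Rotations}\label{rot}
We use the following results of Irving and Leather \cite{IrvLea}; see also \cite[Ch.~2]{GusIrv}. They extend to $d\ge1$ by adding $d$ dummy men whom all women rank last, in a common order.

The stable matchings can be identified with the down-sets of a poset, so that $\le$ becomes inclusion. The elements of this poset, called \emph{rotations}, are cyclic exchanges of partners. The \emph{length} of a rotation is its number of women. Rotations with a common person are comparable.

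In a stable matching $M$, let each man point to his favorite among the women who prefer him to their present state. Map each married woman to the woman her husband points to. The cycles of this map are the rotations that can be added to $M$. Dually, let each married woman point to her favorite among the men who prefer her to their wives, if there are any, and map her to his wife. The cycles of this map give the rotations that can be removed from $M$.

We encode $k$-tuples by chains. List $\mathcal B_k$ as $A_1,\dots,A_m$, $m=2^k-2$, in order of nonincreasing size. Given stable matchings $M^{(1)},\dots,M^{(k)}$, label each rotation by the set of $l$ for which it belongs to $M^{(l)}$. Start from $M_0=\bigcap_lM^{(l)}$, and at step $a$ add the rotations labelled $A_a$. The result is a chain, and it determines the tuple.

\subsection{Regular matchings}
For $d\ge1$ call $\tau$ \emph{typical} if $|\tau/s-1|\le(\log n)^{-1/4}$. For $d=0$ call it typical if $\log^2n\le\tau\le n/\log^2n$.

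\begin{Lemma}\label{mass}
We have $\int_0^nf\sim L$, and the atypical $\tau$ contribute $o(L)$. The contribution of $\tau<s/2$ is negligible, and so is that of $\tau>\log^2n$ when $d\ge1$.
\end{Lemma}

\begin{proof}
We have $f(\tau)\le(n+d)\pr(\mathrm{Bin}(n+d-1,e^{-\tau})=d)$. For $\tau\le s/2$ this probability is at most $e^{-c\sqrt n}$, by Chernoff's bound applied to the successes if $d\le n$ and to the failures if $d>n$. Since $(n+d)s\lesssim n\log n$, this range is negligible. The other claims for $d=0$ are immediate.

For $d\ge1$ write $f(\tau)=L(s/\tau)\varphi(\tau)$. Then $\varphi$ is the density of the $d$-th largest of $n+d$ standard exponentials. This variable is a sum of independent exponentials of rates $d,\dots,n+d$. Its mean is $s+O(1/d)$ and its variance is $O(s/d)$, while $ds\ge\log n$. So it is typical with probability tending to $1$. It exceeds $\log^2n$ with probability at most $(1+n/d)e^{-\log^2n}$.
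\end{proof}

Let $Z(M)=\bigl(\sum_ix_i^2\sum_{j\text{ married}}y_j^2\bigr)^{1/2}$. Call $M$ \emph{regular} if, with $\tau=\tau(M)$,
\[
\tau\ge\frac s2,\qquad Z\le3,\qquad \max_ix_i\le\frac{\tau\log^2n}n,\qquad \max_{j\le n+d}y_j\le\frac{\log^2n}\tau,
\]
and, in case $\tau\ge1$, also $\sum_{j\text{ married}}y_j\ge n/(3\tau)$. A chain is regular if all its members are. Since $|H_{ij}|\le\sum_bx_i^by_j^b$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Lambda}
\Lambda\le\exp\Bigl(\sum_{\rm occupied}|H_{ij}|\Bigr)\le\exp\bigl((m+1)^2\max_aZ(M_a)\bigr).
\end{equation}

\begin{Lemma}\label{regular}
Q.s.\ all stable matchings are regular. Also, $\ex[S^k]\le n^{O(1)}$ for each fixed $k$.
\end{Lemma}

\begin{proof}
Take $m=0$. Under $\pr^*$ we may write $x_i=\tau_0\xi_i/\sum_l\xi_l$ and $y_j\le\xi_j'/\tau_0$, with independent standard exponentials $\xi_i,\xi'_j$. Hence $Z\le\|\xi\|\|\xi'\|/\sum\xi_i$ in the Euclidean norm. If all $x_i\le1$, then also $Z^2\le\sum\xi_j'$.

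For $w\ge2.7n$ and $\theta=1/(2\sqrt w)$ we have $\ex[e^{\theta\xi_1^2};\xi_1\le\sqrt w]\le1+2\theta+O(\theta^2)$. Therefore
\[
\pr(\|\xi\|^2\ge w)\le ne^{-\sqrt w}+e^{-\theta(w-2n)+O(1)}\le e^{-c\sqrt w}.
\]
For $3\le z\le2\sqrt n$ use this with $w=0.9zn$, together with $\pr(\sum\xi_i<0.9n)\le e^{-cn}$. For larger $z$ use $\pr(\sum\xi'_j\ge z^2)\le2^ne^{-z^2/2}$. In both cases $\pr^*(Z\ge z,\Lambda>0)\le\exp(-cn^{1/4}z)$. By \eqref{formula} and \eqref{Lambda}, the maximum $Z^*$ of $Z$ over all stable matchings satisfies
\[
\pr(Z^*\ge z)\le\exp(-cn^{1/4}z)\qquad(z\ge3).
\]
On $\{Z\le3\}$ we have $\Lambda\le e^3$. The other conditions then hold q.s.\ by Lemma \ref{mass} and exponential tail bounds. For the last condition, note that $\ex^*[\tau_0y_j]=1-\tau_0/(e^{\tau_0}-1)>0.4$ when $\tau_0\ge1$.

Now take $m=2^k-2$. Given the earlier steps, $r_a$ has mean at most $n\Delta_a$, and $\Lambda=0$ unless $\Delta_a\le n$. So each step multiplies the total mass in \eqref{formula}, without $\Lambda$, by at most $1+n^2$. Thus $\ex[S^k;Z^*\le z]\le e^{4^kz}n^{O(1)}$. For $z=3,4,\dots$ bound $\ex[S^k;z<Z^*\le z+1]$ by $\ex[S^{2k};Z^*\le z+1]^{1/2}\pr(Z^*\ge z)^{1/2}$, and sum over $z$.
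\end{proof}

By the Cauchy--Schwarz inequality, we may now ignore events of negligible probability when computing moments of $S$. From \eqref{formula} and \eqref{Lambda},
\begin{equation}\label{work}
\ex\sum_{\text{regular chains}}F\lesssim\int_{s/2}^nf(\tau_0)\int\ex^*[RF]\prod_a\nu(\dd\rho_a)\,\dd\tau_0 .
\end{equation}
Here $F$ is taken to be $0$ on irregular data and where $\Lambda=0$, and
\[
\nu=\begin{cases}\delta_0+e^{-c\rho/L}\,\dd\rho\ \text{ on }[0,n),&d\ge1,\\ \delta_0+(1-\rho/n)^{-1}\dd\rho\ \text{ on }[0,n-1],&d=0.\end{cases}
\]
Indeed, for $d=0$ we have $\tau_m/\tau_0=\prod(1-\rho_a/n)^{-1}\le n$. For $d\ge1$ we have $d\tau_0\ge n/(2L)\to\infty$ and $\tau_m/\tau_0-1\ge\sum\rho_a/n$, so that even
\begin{equation}\label{spare}
(\tau_m/\tau_0)^2e^{-d(\tau_m-\tau_0)}\le e^{-\sum\rho_a/(3L)}.
\end{equation}

\subsection{Estimates for the steps}
Call a step \emph{flat} if its rotations form an antichain. These rotations are then the cycles of $\sigma_a$. For a fixed integer $\kappa\ge1$, let $\|\cdot\|_\kappa$ be the norm in $L^\kappa(\pr^*)$, and let $\langle\beta\rangle=\beta+\beta^{1/\kappa}$. Whenever we apply H\"older's inequality, $\kappa$ is large enough for the number of factors.

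\begin{Lemma}\label{steps}
{\rm(a)} We have $\|r_a\|_\kappa+\|\tau_{a-1}V_a\|_\kappa\lesssim\langle\rho_a\rangle$, and $\bigl\||W_a\cap W_b|\bigr\|_\kappa\lesssim\langle\rho_a\rho_b/n\rangle$ for $a\ne b$.

{\rm(b)} Let $\tau_0\ge1$. Then $r_a$ is binomial with mean at least $c\rho_a$, and $\pr^*(W_a\cap W_b=\emptyset)\le e^{-c\rho_a\rho_b/n}$. Given the chain, step $a$ is flat with probability at most $\chi_a$, where $\chi_a\le1$ depends only on the women's values and $\ex^*\chi_a\lesssim e^{-c\rho_a^2/n}$.
\end{Lemma}

\begin{proof}
The exponent in \eqref{density} equals $-\tau_my_j^m-\sum_a\tau_{a-1}v_{aj}$. So, without the condition $\eta_{0j}\le1$, the events $\{j\in W_a\}$ are independent with probabilities $\rho_a/n$. Given these events, $\tau_my_j^m$ and the nonzero $\tau_{a-1}v_{aj}$ are independent standard exponentials.

The conditioning decreases $\eta_{0j}$ stochastically, and hence decreases all $v_{aj}$. A sum of $n$ independent nonnegative variables whose first $\kappa$ moments are $O(\beta/n)$ has norm $O(\langle\beta\rangle)$. This gives (a).

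If $\tau_0\ge1$, then $\eta_{0j}\le1$ whenever the standard exponentials above have sum at most $1$. This has probability at least $c$, even if one of them is required to exceed $1/2$. The first two claims of (b) follow. Also, the number $B_a$ of women with $\tau_{a-1}v_{aj}\ge1/2$ is binomial with mean at least $c\rho_a$.

In a flat step each moving man goes to the woman he points to. So no pair has its point in the product of an increment and a decrement of this step. These rectangles lie outside $H_{ij}$, and each man is in at most $m+1$ occupied pairs. Hence we can take $\chi_a=\exp\bigl(-\rho_a(B_a-m-1)_+/(2n)\bigr)$.
\end{proof}

If $s/2\le\tau_0<1$, then $L<4$, and $\nu$ itself supplies a factor $e^{-c\sum\rho_a}$. So in \eqref{work} we may use the exponential bounds from (b) for all $\tau_0$. In particular, \eqref{work} and Chernoff's bound show that
\begin{equation}\label{flat}
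\text{q.s.\ every flat step has }\rho\le\sqrt n\log n\text{ and }r\le n^{0.6}.
\end{equation}

\section{Proof of Theorem \ref{integer}}

Let $m=2^k-2$, and identify step $a$ with the set $A_a$ of Section \ref{rot}.

\begin{Lemma}\label{tuple}
A chain comes from a $k$-tuple if and only if, whenever $a<b$ and $A_a\parallel A_b$,

{\rm(i)} $W_a\cap W_b=\emptyset$, and

{\rm(ii)} no pair $(i,j)$ has $X_{ij}$ in the increment of $i$ at step $b$ and $Y_{ij}$ in the decrement of $j$ at step $a$.
\end{Lemma}

\begin{proof}
Condition (i) is necessary because rotations with a common woman are comparable. Assume it. The labels of a woman's successive moves then decrease under inclusion. The same holds for a man, since two successive moves of his share a woman. So performing only the moves whose labels contain $l$ defines a matching $M^{(l)}$, in which everyone makes an initial segment of his or her moves. The chain comes from a tuple exactly when all $M^{(l)}$ are stable.

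An occupied pair cannot block $M^{(l)}$, as in the proof of Lemma \ref{basic}. Since $M_0$ and $M_m$ are stable, an unoccupied pair blocks $M^{(l)}$ exactly when $X_{ij}$ is in an increment of a step $b$ and $Y_{ij}$ is in a decrement of a step $a$, with $l\in A_b\setminus A_a$. Stability of $M_b$ forces $a<b$. For $a<b$, such an $l$ exists if and only if $A_a\parallel A_b$.
\end{proof}

Let $F$ be the conditional probability that the chain is regular and satisfies (i) and (ii). Then $\ex[S^k]$ equals \eqref{formula}, up to a negligible error.

\subsection{Upper bounds}

\begin{Lemma}\label{integral}
Let $K\ge1$, and let $\tilde\nu$ be a measure on $[0,\infty)$ with $\tilde\nu[0,u]\le u$ for all $u\ge1/K$. Then
\[
\int_{K\le\sum z_A<2K}e^{-cQ_k(z)}\prod_A\tilde\nu(\dd z_A)\lesssim K^{2-2^{k-1}}\log^{k-2}(2K).
\]
\end{Lemma}

\begin{proof}
We may assume $K>m$. Choose sets $C_1,C_2,\dots$ greedily: $C_i$ has the largest coordinate among the unchosen sets comparable with all of $C_1,\dots,C_{i-1}$. Stop when no such coordinate exceeds $1$. This gives $j\le k-1$ nested sets. Fix these sets, and fix integers $e_1\ge\dots\ge e_j\ge e_{j+1}=0$ with $2^{e_i}<z_{C_i}\le2^{e_i+1}$ for $i\le j$. As $2^{e_1}\asymp K$, there are $O(\log^{k-2}(2K))$ choices.

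Integration over $z_{C_i}$ gives $O(2^{e_i})$. Any other set gives $O(2^{-e_i})$ if $C_i$ is the first chosen set incomparable with it, and at most $1$ if there is none. Let $N_i$ count the sets incomparable with at least one of $C_1,\dots,C_i$. By summation by parts, the product is of order at most
\[
2^{\sum_i(e_i-e_{i+1})(i-N_i)}.
\]
The nested sets $C_1,\dots,C_i$ cut $[k]$ into parts of sizes $k_0,\dots,k_i\ge1$. Exactly $\sum_l2^{k_l}-i$ subsets of $[k]$ are comparable with them all. Hence $i-N_i=\sum_l2^{k_l}-2^k\le2-2^{k-1}$, and the product is $O(K^{2-2^{k-1}})$.
\end{proof}

The \emph{width} of a tuple is $\sum_a\rho_a$. For $K=1,2,4,\dots$ and $\ell=K\sqrt n\le mn$, let \emph{class} $\ell$ consist of the tuples with width in $[\ell,2\ell)$. All smaller widths are put in the first class. Set
\[
\Gamma_\ell=\log^{k-2}(2K)\,e^{-c(\ell-\sqrt n)/L},
\]
with an extra factor $\log^mn$ if $d=0$ and $\ell>n/4$.

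By (i), Lemma \ref{steps} and H\"older's inequality, we may replace $\ex^*[RF]$ in \eqref{work} by
\begin{equation}\label{dom}
e^{-cQ_k(\rho)/n}\prod_{a:\rho_a>0}\bigl(1+\rho_a^{-1+1/\kappa}\bigr).
\end{equation}
Apply Lemma \ref{integral} with $z=\rho/\sqrt n$. The contribution of class $\ell$ to $\ex[S^k]$ is then
\begin{equation}\label{class}
\lesssim Ln^{m/2}K^{2-2^{k-1}}\Gamma_\ell .
\end{equation}
For the first class this bound is immediate. The extra factor for $d=0$ covers the mass $O(n\log n)$ that $\nu$ puts on $[n/2,n-1]$.

\subsection{Asymptotics of the integrand}
Let $D_r$ be the proportion of derangements among the permutations of $r$ elements, with $D_0=1$.

\begin{Lemma}\label{point}
Let $\tau_0$ be typical.

{\rm(a)} If $L\to\infty$, all $\rho_a\to\infty$, $\sum\rho_a=o(n)$ and $Q_k(\rho)=O(n)$, then
\[
\ex^*[R\Lambda F]=\exp\bigl(-m-1-2Q_k(\rho)/n\bigr)+o(1).
\]

{\rm(b)} If $L=O(1)$ and $\rho$ is fixed, then
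\[
\ex^*[R\Lambda F]=e^{-q}\prod_{a:\rho_a>0}\ \sum_{r\ge1}e^{-q\rho_a}\frac{(q\rho_a)^r}{r!}\,\frac{rD_r}{\rho_a}+o(1).
\]
\end{Lemma}

\begin{proof}
Since $\Lambda F$ is bounded and $R$ is bounded in $L^2$, it suffices to find limits in $\pr^*$-probability on $\{R>0\}$. Write $\tau=\tau_0$, so that $\Delta_a\sim\tau\rho_a/n$. The variables $\tau y_j^0$, $j\le n$, are truncated exponentials with mean $q+o(1)$ and second moment $2q-d\tau^2/n+o(1)$. By the law of large numbers,
\begin{gather*}
\|x^0\|^2=(2+o_p(1))\frac{\tau^2}n,\qquad \sum_{j\le n+d}(y_j^0)^2=(2q+o_p(1))\frac n{\tau^2},\\
\sum_ix_i^0y_i^0=q+o_p(1).
\end{gather*}

In case (a), $\tau\to\infty$. By the description in the proof of Lemma \ref{steps}, the conditioning changes the probability that a woman moves at all steps of a given set by a factor $1+o(1)$, and $\ex^*v_{aj}\sim\rho_a/(n\tau)$. So $r_a/\rho_a$ and $\tau V_a/\rho_a$ tend to $1$ in probability. In case (b), the $r_a$ are asymptotically independent Poisson variables with means $q\rho_a$, the sets $W_a$ are disjoint with probability $1-o(1)$, and $\Delta_bV_a=o_p(1)$.

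In both cases the uniform splitting of $\tau_0$ and the $\Delta_a$ gives $\|x^m-x^0\|=o_p(\tau/\sqrt n)$ and $\max x_i^m=O_p(\tau n^{-1}\log n)$. Also $\max y_j^0=O_p(\tau^{-1}\log n)$. Thus, with probability $1-o(1)$, the data are regular, all $x_i^m\le1$, and $\max x_i^my_j^0=o(1)$.

Since $0\le|H_{ij}|-x_i^0y_j^0\le(x_i^m-x_i^0)y_j^0$, we have $\sum|H_{ij}|^2=4q+o_p(1)$, and the pairs of $M_0$ contribute $q+o_p(1)$ to $\sum|H_{ij}|$. The pairs formed at step $a\ge1$ contribute at most $\|x^m\|\bigl(\sum_{j\in W_a}(y_j^0)^2\bigr)^{1/2}$. This is $o_p(1)$, because $r_a=o_p(n)$ and the $(\tau y_j^0)^2$ are uniformly integrable. Hence, unless a pair is formed twice,
\[
\log\Lambda=\sum_{\rm occupied}|H_{ij}|-\frac12\sum_{i,j}|H_{ij}|^2+o_p(1)=-q+o_p(1).
\]

To form no pair twice, $\sigma_a$ must be a derangement and avoid at most $\sum_{1\le b<a}|W_a\cap W_b|$ further positions. Given the women's values, this holds for all $a$ with probability $\prod_aD_{r_a}+o_p(1)$. In case (a) the product tends to $e^{-m}$.

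The rectangles in (ii) have total area $\sum\Delta_bV_a$, summed over $a<b$ with $A_a\parallel A_b$. By Cauchy--Schwarz, occupied pairs account for $o_p(1)$ of it. So (ii) has conditional probability $\exp(-\sum\Delta_bV_a)+o_p(1)$. This proves (b).

In case (a), $\sum\Delta_bV_a=Q_k(\rho)/n+o_p(1)$. A given woman violates (i) with probability $(1+o(1))Q_k(\rho)/n^2$, by Bonferroni's inequalities, since two violations need at least three moves. The women are independent, so (i) has probability $e^{-Q_k(\rho)/n}+o(1)$. Multiplying the four factors proves (a).
\end{proof}

\subsection{Integration}
For typical $\tau_0$, and for $\sum\rho_a$ both $O(L)$ and $o(n)$,
\[
\frac{\tau_m}{\tau_0}e^{-d(\tau_m-\tau_0)}\sim e^{-\sum\rho_a/L}.
\]
We now use dominated convergence, with the majorant from \eqref{work} and \eqref{dom}. The factor multiplying $f(\tau_0)$ there does not depend on $\tau_0$, so Lemma \ref{mass} disposes of atypical $\tau_0$.

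If $L=O(1)$, apply Lemma \ref{point}(b). As $q+1/L=1$, each step contributes $\sum_{r\ge0}q^rD_r=e^{-q}/(1-q)=\mu$. The remaining factor is $Le^{-q}=\mu$, so $\ex[S^k]\sim\mu^{m+1}$.

If $L\to\infty$, we must show that
\begin{equation}\label{target}
\ex[S^k]\sim Le^{-m-1}\int_{[0,\infty)^m}\exp\Bigl(-\frac{\sum\rho_a}L-\frac{2Q_k(\rho)}n\Bigr)\dd\rho,
\end{equation}
since the integral equals $L^m\Phi_k(L^2/n)$. In each case below, every coordinate is scaled by a factor tending to infinity. So the atoms and the terms $\rho_a^{-1+1/\kappa}$ of the majorant vanish in the limit, and Lemma \ref{point}(a) applies.

If $L^2/n=O(1)$, scale by $L$. The majorant is $e^{-c\sum z_A}$, and \eqref{target} follows.

If $L^2/n\to\infty$ and $k\ge3$, scale by $\sqrt n$. By \eqref{class}, the classes with $K\ge K_0$ contribute $Ln^{m/2}(O(1/K_0)+o(1))$. Lemma \ref{integral} also shows that $c_k<\infty$. Thus both sides of \eqref{target} are asymptotic to $c_kLn^{m/2}$.

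Finally, let $L^2/n\to\infty$, $k=2$ and $d\ge1$. Here
\[
\Phi_2(t)=\int_0^\infty\frac{e^{-z}\,\dd z}{1+2tz}\sim\frac{\log t}{2t}\qquad(t\to\infty).
\]
On either side of \eqref{target} each class contributes $O(Ln)$, and so do all classes $\ell>L$ together. If $K\to\infty$ and $\ell\le L$, scale the larger coordinate by $\ell$ and the smaller one by $n/\ell\ge\log n$. The contributions of class $\ell$ to the two sides then differ by $o(Ln)$. There are $O(\log(L^2/n))$ such classes, so \eqref{target} holds again. Theorem \ref{integer} is proved.

\section{Proof of Theorem \ref{real}}

The case $p=2$ follows from Theorem \ref{integer} and \eqref{LP}. If $L=O(1)$, all moments are of order $1$. So assume $L\to\infty$.

We first need a way to recognize rotations that interact with no others. Consider the part of a chain between two of its members $M^-\le M^+$, with values $x^\pm,y^\pm$. The \emph{box} of $(i,j)$ is $(x_i^-,x_i^+)\times(y_j^+,y_j^-)$. An unoccupied pair is \emph{interior} if its point lies in its box. A woman $j\in W_a$ is \emph{quiet} if she moves at no other step of this part, and no interior point has a coordinate in her decrement or in the increment of the man who leaves her. A cycle of $\sigma_a$ is quiet if all its women are.

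\begin{Lemma}\label{quiet}
A quiet cycle is a rotation incomparable with all other rotations of $M^+\setminus M^-$.
\end{Lemma}

\begin{proof}
Its men and women move only once between $M^-$ and $M^+$. Suppose that in $M^-$ one of its men $i$ points to a woman $j$ with $X_{ij}<x_i^+$. Stability of $M^-$ and $M^+$ then makes $(i,j)$ interior, a contradiction. So each of these men points to his wife in $M^+$, and the cycle is a rotation that can be added to $M^-$. Symmetrically, it can be removed from $M^+$. It is therefore both minimal and maximal in $M^+\setminus M^-$.
\end{proof}

Suppose that all boxes and all $H_{ij}$ have area at most $1/10$. The point of an unoccupied pair then has density at most $2<3e^{-0.3}$. So we can embed the interior points in independent Poisson processes of intensity $3$ on all the boxes. The boxes tile the product of two sets: the disjoint union of the increments and the disjoint union of the decrements. We index each increment by its step and the woman being left, so this product does not depend on the permutations.

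Call $j\in W_a$ \emph{noisy} if she fails the definition of quiet when the Poisson points replace the interior points. Let $g_a$ be the number of noisy women in $W_a$. Given the women's values, the $u_{aj}$ and the Poisson points, the $\sigma_a$ are still independent and uniform under $\pr^*$. Build $\sigma_a$ by inserting the women into its cycles one at a time, the noisy ones first. The $i$-th woman starts a new cycle with probability $1/i$. So the number of cycles without noisy women has generating function
\begin{equation}\label{crp}
\prod_{i=g_a+1}^{r_a}\Bigl(1-\frac{1-\theta}i\Bigr)\le\Bigl(\frac{1+g_a}{1+r_a}\Bigr)^{1-\theta}\qquad(0\le\theta\le1).
\end{equation}
At $\theta=0$ the product equals $g_a/r_a$, if $r_a\ge1$.

We also use the following fact. For fixed $\theta>0$ and $r\ge2$,
\begin{equation}\label{derange}
\frac1{r!}\sum_{\text{derangements}}\theta^{\#\text{cycles}}=[z^r]\,e^{-\theta z}(1-z)^{-\theta}\asymp r^{\theta-1}.
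\end{equation}

\subsection{Upper bound for $p>1$}\label{upper}
Expectations in this subsection are restricted to the event that all stable matchings are regular. Let
\[
k=\lceil p\rceil,\qquad m=2^k-2,\qquad\alpha=\frac{p-1}{k-1},\qquad\gamma=2^{p-1}-1 .
\]
The \emph{span} of a $k$-tuple is $M^+\setminus M^-$, where $M^-$ and $M^+$ are the intersection and the union of its members. A rotation of the span is \emph{loose} if it is incomparable with the rest of the span. We \emph{reduce} the tuple by making all members agree with $M^{(1)}$ on the loose rotations. The result is a tuple of stable matchings with no loose rotations.

Let $T_\ell(M)$ count the tuples with $M^{(1)}=M$ whose reduction is in class $\ell$. Since $\alpha\le1$,
\begin{equation}\label{split}
S^p=\sum_M(S^{k-1})^\alpha\le\sum_\ell\sum_MT_\ell(M)^\alpha .
\end{equation}
Fix $\ell$, and put $h=\max\{1,\min(L,n/\ell)\}$. Let $N(M)$ count the rotations of length at most $h$ that can be added to or removed from $M$. We claim that
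\begin{align}
\ex\sum_M2^{(p-1)N(M)}&\lesssim Lh^{2\gamma},\label{A}\\
\ex\sum_MT_\ell(M)\,2^{(p-k)N(M)}&\lesssim Lh^{2\gamma}K^{2^{k-1}}\Gamma_\ell.\label{B}
\end{align}

For weights $\gamma_i\ge0$, let $w_r$ be the mean of $\prod_{\text{cycles }C}\gamma_{|C|}$ over the permutations of $r$ elements. From $\sum w_rz^r=\exp(\sum\gamma_iz^i/i)$ we get
\begin{equation}\label{weights}
rw_r=\sum_{i=1}^r\gamma_iw_{r-i}\le\bigl(\max_i\gamma_i\bigr)\exp\Bigl(\sum_{i\le r}\gamma_i/i\Bigr).
\end{equation}

\emph{Proof of \eqref{A}.} Expand $(1+\gamma)^{N(M)}$ as a sum over sets of removed and added rotations. Each term is a chain of two flat steps with $M$ in the middle, and its cycles have weights $\gamma_i=\gamma\mathbf 1_{\{i\le h\}}$. Applying \eqref{weights} to the weights $\gamma_ie^{i/h}$ gives $rw_r\lesssim r^\gamma e^{-r/h}$. Average over the permutations in \eqref{work}, and use Lemma \ref{steps} and H\"older's inequality. Each step contributes at most a constant times
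\begin{equation}\label{outer}
1+\int_0^\infty(\rho^\gamma+\rho^c)e^{-c\rho/h}\,\frac{\dd\rho}\rho\lesssim h^\gamma,
\end{equation}
where $c\le\gamma$. For $d=0$ the density of $\nu$ on $[n/2,n-1]$ is harmless, since $h\le\sqrt n$. This proves \eqref{A}.

\emph{Proof of \eqref{B}.} Given a reduced tuple, call a rotation \emph{free} if it lies outside the span, is incomparable with every rotation of the span, and can be added to or removed from $M^{(1)}$. The loose rotations of any tuple with this reduction are free. So there are at most $2^{(k-1)\#\rm free}$ such tuples. Free rotations of length at most $h$ are counted in $N(M^{(1)})$, and $p\le k$. Hence the sum in \eqref{B} is at most
\[
\sum_{\text{reduced tuples in class }\ell}\ \prod_{C\text{ free}}(1+\gamma_{|C|}),\qquad
\gamma_i=\begin{cases}\gamma,&i\le h,\\2^{k-1}-1,&i>h.\end{cases}
\]
For these weights \eqref{weights} gives $rw_r\lesssim r^\gamma(1+r/h)^{2^{k-1}}$.

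Expand the product. Each term is a chain with $m+2$ steps. It has the $m$ \emph{inner} steps of the reduced tuple, and two flat \emph{outer} steps, one ending at $M^-$ and one starting at $M^+$. The women of the outer steps move at no inner step. Let $\mathcal E$ be the event that this disjointness holds and that the inner steps satisfy condition (i) of Lemma \ref{tuple}.

By Lemma \ref{quiet}, no inner step has a quiet cycle. If $\ell\le n/4$, then $\tau(M^+)\le2\tau(M^-)$, so regularity makes all boxes and all $H_{ij}$ small, and \eqref{crp} applies. Here $g_a$ is at most $\sum_{b\ne a}|W_a\cap W_b|$ plus a Poisson variable with conditional mean at most $3\sum_b(\Delta_aV_b+\Delta_bV_a)$, the sums being over inner steps. Since $\Delta_aV_b\le2(\rho_a/n)\tau_{b-1}V_b$, Lemma \ref{steps}(a), used with exponents $1$ and $\kappa$, gives
\begin{equation}\label{noisy}
\|g_a\|_\kappa\lesssim\langle\rho_a\ell/n\rangle .
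\end{equation}
If $\ell>n/4$ we simply put $g_a=r_a$, and \eqref{noisy} still holds.

The bounds $\chi_a$ for the outer steps concern only pairs whose woman moves at an outer step. On $\mathcal E$ these pairs are independent of the interior points. After averaging over the permutations, the integrand of \eqref{work} is therefore at most
\[
\ex^*\Bigl[\mathbf 1_{\mathcal E}\prod_{a\text{ outer}}\frac{r_aw_{r_a}\sqrt{\chi_a}}{\rho_a}\prod_{a\text{ inner}}\frac{g_a}{\rho_a}\Bigr],
\]
with the products taken over $\rho_a>0$. Apply H\"older's inequality.

An outer step gains a factor $e^{-c\rho/L}$ from $\nu$, and a factor $e^{-c\rho^2/n}\lesssim e^{-c\rho/\sqrt n}$ from $\chi_a$. If $K>1$, it also gains $e^{-c\rho\ell/n}$ from $\mathcal E$. Together these give $O(e^{-c\rho/h})$, which absorbs the power of $1+\rho/h$. So each outer step contributes $O(h^\gamma)$, as in \eqref{outer}.

The inner steps gain $e^{-cQ_k(\rho)/n}$ from $\mathcal E$. In the variable $z=\rho/\sqrt n$, the measure $\delta_0+\langle\rho\ell/n\rangle\,\dd\rho/\rho$ gives mass $O(Ku)$ to $[0,u]$ for $u\ge1/K$. By \eqref{noisy} and Lemma \ref{integral}, the inner steps contribute $O(K^mK^{2-2^{k-1}}\Gamma_\ell)=O(K^{2^{k-1}}\Gamma_\ell)$. This proves \eqref{B}.

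Since $\alpha(p-k)+(1-\alpha)(p-1)=0$, H\"older's inequality combines \eqref{A} and \eqref{B} into
\[
\ex\sum_MT_\ell(M)^\alpha\lesssim Lh^{2^p-2}\bigl(K^{2^{k-1}}\Gamma_\ell\bigr)^\alpha .
\]
If $L\le\sqrt n$, then $h\le L$ and $\Gamma_\ell$ decays exponentially in $K$. So \eqref{split} gives $\ex[S^p]\lesssim L^{2^p-1}$. If $L>\sqrt n$, then $h\asymp\sqrt n/K$, and
\begin{equation}\label{scale}
\ex\sum_MT_\ell(M)^\alpha\lesssim Ln^{2^{p-1}-1}K^{\phi(p)}\Gamma_\ell^\alpha,\qquad \phi(p)=2-2^p+2^{k-1}\frac{p-1}{k-1}.
\end{equation}
For $1<p\le3$ we have $\phi(p)=2p-2^p$, which is positive for $p<2$ and negative for $p>2$. For $k\ge4$, the function $\phi$ decreases on $(k-1,k]$ from the negative value $2-2^{k-1}/(k-1)$. Summing over $K$ gives
\[
\ex[S^p]\lesssim\begin{cases}Ln^{2^{p-1}-1},&p>2,\\ Ln^{2^{p-1}-1}(L/\sqrt n)^{2p-2^p},&1<p<2,\ d\ge1.\end{cases}
\]
These are the upper bounds of the theorem.

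\subsection{Lower bound for $p>2$}
In a finite poset with $T$ antichains,
\[
\sum_{\text{antichains }U}(2^p-1)^{|U|}\le T^p .
\]
This follows by induction. Split the antichains into the $a$ that avoid a given element and the $b\le a$ that contain it, and use $a^p+(2^p-1)b^p\le(a+b)^p$.

Each antichain of rotations is the set of all rotations that can be added to exactly one stable matching. Expanding $(1+(2^p-2))^{|U|}$, we obtain
\[
S^p\ge\sum_{\text{flat steps }M_0\le M_1}(2^p-2)^{\#\text{cycles of }\sigma_1}.
\]
By Lemma \ref{quiet}, a step with no interior pairs is flat. Use \eqref{formula} with $m=1$, typical $\tau_0$, and $h\le\rho_1\le2h$, where now $h=\min(L,\sqrt n)$.

As in the proof of Lemma \ref{point}, with probability $1-o(1)$ we have $r_1\sim\rho_1$ and $\Delta_1V_1\le5$, and also $\max x_i^1\le1$, $\max x_i^1y_j^0=o(1)$ and $\sum(x_i^1y_j^0)^2\le5$. None of these conditions involves $\sigma_1$. When they hold and $\sigma_1$ is a derangement, $\Lambda$ times the conditional probability of no interior pairs is
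\[
e^{\sum|H_{ij}|}\prod_{\rm unoccupied}(1-x_i^1y_j^0)\ge\exp\Bigl(-\Delta_1V_1-\sum_{i,j}(x_i^1y_j^0)^2\Bigr)\ge e^{-10}.
\]
By \eqref{derange}, $\ex[S^p]\gtrsim L\cdot h\cdot h^{2^p-3}=Lh^{2^p-2}$, as required.

\subsection{The remaining bounds for $p<2$}
For $d=0$ they follow from Theorem \ref{mean}, \eqref{LP} and the log-convexity of moments. So let $d\ge1$. Since $L\to\infty$, we have $d=o(n)$ and $s\to\infty$. A regular matching now has $\tau\le\log^2n$ and $x_i\le n^{-1}\log^4n$.

A \emph{configuration} is a one-step chain $M^-\le M^+$ with its values, together with its interior pairs and their points. Write $\tau^\pm=\tau(M^\pm)$. Let $I$ be the number of quiet cycles and $b$ their total length. The configuration is \emph{good} if it is regular, each person is in at most $n^{0.05}$ interior pairs, and $b\le n^{0.6}$. It is \emph{extreme} if $M^-$ and $M^+$ are the least and the greatest stable matchings.

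The extreme configuration is q.s.\ good. Indeed, q.s.\ each person is in at most $n^{0.05}$ pairs with $X_{ij}\le n^{-1}\log^4n$, and the bound on $b$ follows from Lemma \ref{quiet} and \eqref{flat}.

\begin{Lemma}\label{forest}
Let $Y^+=\sum_{j\text{ married}}y_j^+$. The conditional probability that a given good configuration is extreme is of exact order
\[
\omega=\frac d{d+Y^+}\sum_{(i,j)\in M^-}\frac{x_i^-}{\tau^-}\,e^{-\tau^-(1-y_j^-)} .
\]
\end{Lemma}

\begin{proof}
We begin with a general estimate. Let $\eps=n^{-0.9}$, and let $\pi$ be a probability vector on $[n]$ with entries at most $\eps$. Suppose that, independently, each $j$ maps to $l$ with probability $A_{jl}$, and nowhere with probability $k_j$. Suppose that $A_{jl}=a_j\pi_l(1+O(\eps))$, except for at most $n^{0.1}$ zero entries in each row and column. We claim that
\begin{equation}\label{acyclic}
\pr(\text{the map has no cycle})\asymp\sum_j\pi_jk_j .
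\end{equation}

By inclusion--exclusion over cycles, as in the matrix-tree theorem, this probability is $\det(\mathrm{Id}-A)$. Write $A=a\pi^T+G$. The row sums give $a_j=O(1)$. Hence $\operatorname{tr}G=O(1)$ and $\sum G_{jl}^2=o(1)$, so $\det(\mathrm{Id}-G)\asymp1$. Also $\sum_j\pi_j|G_{jl}|=o(\pi_l)$ uniformly in $l$, so $\tilde\pi^T=\pi^T(\mathrm{Id}-G)^{-1}$ satisfies $\tilde\pi_l\sim\pi_l$. The vector $(k_j)$ equals $(\mathrm{Id}-G)\mathbf 1-a$. Therefore
\[
\det(\mathrm{Id}-A)=\det(\mathrm{Id}-G)(1-\tilde\pi^Ta)=\det(\mathrm{Id}-G)\sum_j\tilde\pi_jk_j,
\]
which proves \eqref{acyclic}.

Given the configuration, the points of the other pairs are independent and uniform outside $[0,x_i^+]\times[0,y_j^-]$. For such a pair, man $i$ prefers $j$ to his wife in $M^-$ with probability
\[
p_{ij}=\frac{x_i^-(1-y_j^-)}{1-x_i^+y_j^-}.
\]
Woman $j$ points to a uniformly random one of these men. So she points to $i$ with probability $p_{ij}\int_0^1\prod_{i'\ne i}(1-zp_{i'j})\,\dd z$. Restoring the factor $i'=i$ changes this by a factor $1+O(\eps)$. Thus \eqref{acyclic} applies, with $\pi$ given by the $x_i^-/\tau^-$ and with $k_j\sim e^{-\tau^-(1-y_j^-)}$. The probability that no rotation can be removed from $M^-$ is therefore of the order of the sum in $\omega$.

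Now reveal all points with $X_{ij}\le x_i^+$. They determine the preceding event. Except with probability at most $\exp(-n^{0.05})=o(\omega)$, each person is in $O(n^{0.05})$ revealed pairs. In each unrevealed pair, woman $j$ prefers $i$ to her state in $M^+$ with probability $y_j^+$, independently. The man points to a uniformly random one of these women.

For a sum $B$ of independent indicators, $(1+\ex B)^{-1}\le\ex(1+B)^{-1}\le(\ex B)^{-1}$. As $Y^+\ge n/(3\log^2n)$, the man points to a given unrevealed $j$ with probability $(1+O(\eps))y_j^+/(d+Y^+)$. So \eqref{acyclic} applies with $\pi_l=y_l^+/Y^+$ and $k_j\sim d/(d+Y^+)$, the probability of pointing to a single woman. This gives the other factor of $\omega$.
\end{proof}

From now on $I$ and $b$ refer to the extreme configuration, and $\ex_g$ denotes expectation restricted to the event that it is good. Consider the graph of its occupied and interior pairs. A perfect matching of this graph can be blocked only by an edge of the graph, and every stable matching lies in the graph. So $S$ is a product over the connected components. Each quiet cycle is a component with two stable states. Hence $S=2^IS'$, where $S'$ depends only on the other components.

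The density of a configuration is $\prod(1-x_i^+y_j^-)$, taken over the pairs that are neither occupied nor interior. Keep all values and interior points, and replace the permutation on the union of the quiet cycles by another derangement. This preserves goodness, $S'$, $b$ and $\omega$. It changes the density by a factor $\exp(O(bn^{-1}\log^4n))=1+o(1)$. By Lemma \ref{forest} and \eqref{derange}, for fixed $u$ and $\theta>0$,
\begin{equation}\label{switch}
\ex_g[(S')^u\theta^I]\asymp\ex_g[(S')^u(1+b)^{\theta-1}].
\end{equation}

Put $h=\min(L,n/L)$. We next show that
\begin{equation}\label{negative}
\ex_g[(1+b)^{-0.9}]\lesssim h^{-0.9}.
\end{equation}
By \eqref{switch} it suffices to bound $\ex_g[10^{-I}]$. We use Lemma \ref{forest}, \eqref{work} and \eqref{crp}. Regularity gives $d/(d+Y^+)\le3d\tau^+/n$, and \eqref{spare} absorbs the factor $\tau^+/\tau^-$. Averaging over $x^0$ and $\sigma_1$, we get
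\[
\ex_g[10^{-I}]\lesssim\int_{s/2}^n\varphi(\tau_0)\int\ex^*\Bigl[R\,\bar\omega\Bigl(\frac{1+g_1}{1+r_1}\Bigr)^{0.9}\Bigr]\nu(\dd\rho)\,\dd\tau_0 .
\]
Here $\varphi$ is the density from Lemma \ref{mass}, and $\bar\omega=n^{-1}\sum_{j\le n}e^{-\tau_0(1-y_j^0)}$.

The terms of this sum are independent, lie in $[0,1]$, and have mean $\tau_0/(e^{\tau_0}-1)$. So $\|\bar\omega\|_\kappa\lesssim n^{-1}+\tau_0e^{-\tau_0}$. Under $\varphi$, the mean of $e^{-\tau_0}$ is $d/(n+d+1)$. By Jensen's inequality for $-z\log z$, the bound on $\|\bar\omega\|_\kappa$ has $\varphi$-integral $O(1/L)$.

Next, $g_1$ is at most twice a Poisson variable with conditional mean $3\Delta_1V_1$. For $\rho\le n/2$, Lemma \ref{steps} gives $\|1+g_1\|_\kappa\lesssim1+\rho^2/n$ and $\|(1+r_1)^{-1}\|_\kappa\lesssim(1+\rho)^{-1}$. For larger $\rho$ use $g_1\le r_1$. By H\"older's inequality,
\[
\ex_g[10^{-I}]\lesssim\frac1L\Bigl(1+\int_0^\infty\frac{\langle\rho\rangle}\rho\Bigl(\frac1{1+\rho}+\frac\rho n\Bigr)^{0.9}e^{-c\rho/L}\,\dd\rho\Bigr)\lesssim h^{-0.9}.
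\]
This proves \eqref{negative}.

Finally, consider the convex function on $\mathbb R^2$
\[
\psi_n(u,v)=\log\ex_g\Bigl[\Bigl(\frac{S'h}L\Bigr)^u\Bigl(\frac{1+b}h\Bigr)^v\Bigr].
\]
By \eqref{switch},
\[
\ex[S^p]\asymp(L/h)^ph^{2^p-1}e^{\psi_n(p,2^p-1)}.
\]
As $h\asymp L/(1+L^2/n)$, we must show that $\psi_n(p,2^p-1)=O(1)$ for $0<p<2$.

Section \ref{upper} bounds this quantity from above for $1<p<2$. Also $\psi_n$ is bounded above at $(0,0)$, and at $(0,-0.9)$ by \eqref{negative}. So it is bounded above on the triangle with vertices $(0,0)$, $(0,-0.9)$ and $(3/2,2^{3/2}-1)$. The points $(p,2^p-1)$ with $0<p\le1$ are interior to this triangle, which gives the remaining upper bounds.

By Theorem \ref{mean}, $\psi_n(1,1)=O(1)$. Given any fixed point of the plane, $(1,1)$ is a proper convex combination of that point and a point of the triangle. Convexity therefore bounds $\psi_n$ from below at the given point. Theorem \ref{real} is proved.

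\section{Proof of Theorem \ref{tail}}

By Theorem \ref{real}, $\ex[S^p]=n^{\Psi(p)+o(1)}$. So the upper bound follows from Markov's inequality.

For the lower bound we use the usual tilting argument, in the following form. Let $T\ge1$ be a function on a finite measure space depending on $n$. Suppose that $\int T^u\le n^{\psi(u)+o(1)}$ for $u$ near $0$, with equality at $u=0$, and that $\psi$ is differentiable at $0$. Then, by Markov's inequality, all but a vanishing fraction of the mass satisfies $|\log_nT-\psi'(0)|\le\eps$, for each $\eps>0$.

If $x'=\Psi'(p)$ at a point of differentiability $p>0$, apply this to $T=S$ and the measure $S^p\,\dd\pr$. We obtain
\begin{equation}\label{lowtail}
\pr(S\ge n^{x'-\eps})\ge n^{-J(x')-O(\eps)-o(1)}.
\end{equation}

It remains to prove \eqref{lowtail} when $\lambda>1/2$ and $\Psi'(2-)<x'<\Psi'(2+)$. Such an $x'$ has the form
\[
x'=2\log2-\beta(4\log2-2),\qquad0<\beta<\lambda-\tfrac12 .
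\]
Choose a class $\ell$ with $K=n^{\beta+o(1)}$. Let $T(M)$ count the stable $M'$ for which the pair $(M,M')$ is in class $\ell$. Apply Lemma \ref{point}(a) with $k=2$ on the region $\ell\le\rho_1\le3\ell/2$, $n/\ell\le\rho_2\le2n/\ell$. This gives $\ex\sum_MT(M)\gtrsim Ln$.

The width of a tuple lies between $\mathcal D$ and $m\mathcal D$, where $\mathcal D=n\bigl(1-\tau(M^-)/\tau(M^+)\bigr)$. Adding a member to the tuple does not decrease $\mathcal D$. Reduction moves $M^-$ up and $M^+$ down by flat steps, so by \eqref{flat} it q.s.\ decreases $\mathcal D$ by at most $2\sqrt n\log n$. Hence, q.s.,
\[
T(M)\le\sum_{\ell/4\le\ell'\le4\ell}T_{\ell'}(M)\quad(k=2),\qquad T(M)^2\le\sum_{\ell'\ge\ell/4}T_{\ell'}(M)\quad(k=3).
\]
Now \eqref{scale} with $p=2+u$, $|u|<1$, yields
\[
\ex\sum_MT(M)^{1+u}\le n^{\psi(u)+o(1)},\qquad\psi(u)=\lambda-1+2^{1+u}+\beta(4+2u-2^{2+u}).
\]
Equality holds at $u=0$, and $\psi'(0)=x'$.

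Apply the tilting argument to the measure that gives weight $T(M)$ to each stable matching $M$ of the random instance. It shows that the expected number of $M$ with $|\log_nT(M)-x'|\le\eps$ is at least $n^{\lambda+1-x'-\eps-o(1)}$. Since $S\ge T(M)$,
\[
\ex[S;\,S\ge n^{x'-\eps}]\ge n^{\lambda+1-x'-\eps-o(1)}.
\]
We have $\ex[S^2]=n^{\lambda+1+o(1)}$, so the Cauchy--Schwarz inequality gives
\[
\pr(S\ge n^{x'-\eps})\ge n^{\Psi(2)-2x'-2\eps-o(1)}.
\]
This implies \eqref{lowtail}.

Thus \eqref{lowtail} holds for all $x'>\Psi'(0+)$, with at most two exceptions. The function $J$ is finite and convex, hence continuous. Take $x'>x$, let $\eps\to0$, and then let $x'\downarrow x$. Theorem \ref{tail} is proved.

\end{document}
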